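\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of compactness for complete $f$-minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete weighted $3$-manifold whose Bakry-\'Emery Ricci curvature has a positive lower bound. Cheng, Mejia and Zhou showed that its complete embedded $f$-minimal surfaces of bounded genus and bounded weighted area form a smoothly compact set. We give a short, self-contained proof. One differential inequality for the distance between two sheets takes the place of the removable singularity theorem, the construction of a Jacobi field, the stability operator and the passage to the universal cover.
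\end{abstract}

\maketitle

\section{Introduction}

A surface in $\rr^3$ with unit normal $\nu$ and mean curvature $H$ is a self-shrinker if
\[
H=\tfrac12\langle x,\nu\rangle .
\]
Such surfaces model the singularities of mean curvature flow. Colding and Minicozzi proved for them an analogue of the Choi-Schoen compactness theorem \cite{CS}.

\begin{theorem}[\cite{CM1}]\label{shrinkers}
Fix $g\ge0$ and $V>0$. The complete embedded self-shrinkers in $\rr^3$ that have no boundary, genus at most $g$, and area at most $VR^2$ in every ball of radius $R$ form a compact set under smooth convergence on compact subsets.
\end{theorem}

More generally, given a smooth function $f$ on a Riemannian $3$-manifold $(M,\bar g)$, a surface is $f$-minimal if
\[
H=\langle\bn f,\nu\rangle .
\]
These are the critical points of the weighted area $\int e^{-f}d\sigma$, and the ambient curvature that governs them is the Bakry-\'Emery tensor $\Ric_f=\Ric+\bn^2f$. The two basic cases are
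\begin{itemize}
\item minimal surfaces, where $f$ is constant and $\Ric_f=\Ric$;
\item self-shrinkers, where $M=\rr^3$, $f=|x|^2/4$ and $\Ric_f=\frac12\bar g$.
\end{itemize}

The purpose of this paper is to give a simpler proof of the following theorem of Cheng, Mejia and Zhou, which contains Theorem \ref{shrinkers}.

\begin{theorem}[\cite{CMZ}]\label{main}
Suppose that $(M^3,\bar g)$ is complete and that $\Ric_f\ge k$ for a constant $k>0$. For an integer $g\ge0$ and a number $V>0$, let $S_{g,V}$ be the set of smooth complete embedded $f$-minimal surfaces $\Sigma\subset M$ such that
\begin{itemize}
\item $\Sigma$ has no boundary,
\item the genus of $\Sigma$ is at most $g$,
\item $\int_\Sigma e^{-f}d\sigma\le V$.
\end{itemize}
Then every sequence in $S_{g,V}$ has a subsequence converging to a member of $S_{g,V}$, smoothly on compact subsets and with multiplicity one.
\end{theorem}

The proof in \cite{CMZ} follows \cite{CM1}. It quotes a local compactness theorem for minimal surfaces, which gives convergence away from isolated points and includes a removable singularity theorem for the limit. It makes the limit two-sided by lifting to the universal cover, a finite cover by a theorem of Morgan \cite{M}. If the convergence is not smooth, then Allard's theorem gives multiplicity at least two, and linearization and the Harnack inequality turn the gap between the sheets into a positive Jacobi field. The limit is then stable, and the second variation of weighted area shows that this is impossible. The same scheme is used in \cite{BSW}. The most economical version of its local part that we know is White's \cite{W2}. It still builds the Jacobi field, needs two-sidedness, and removes the singular points by a theorem of Gulliver \cite{G}.

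We avoid those steps by working with the distance between sheets. The inequality we need follows in a few lines from the Riccati equation. Here $A$ is the second fundamental form and $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$.

\begin{theorem}\label{gap}
Let $M$ be as in Theorem \ref{main}. For each compact $K\subset M$ there is $\epsilon_K>0$ with the following property. Let $\Gamma_0,\Gamma_1$ be $f$-minimal surfaces, not necessarily complete. Let $\xi$ be a normal vector to $\Gamma_0$ at $y\in K$ such that
\[
x=\exp\xi\in\Gamma_1,\qquad 0<|\xi|\,\bigl(1+|A_{\Gamma_0}|(y)\bigr)\le\epsilon_K .
\]
Then the normal exponential map of $\Gamma_0$ is a diffeomorphism near $\xi$, so that $d(\exp\xi')=|\xi'|$ defines a smooth function $d$ near $x$. Its restriction to $\Gamma_1$ satisfies
\[
\Delta_f\sqrt d\le-\frac k2\sqrt d\qquad\text{at }x .
\]
\end{theorem}

Theorem \ref{gap} is used twice. Integrated against a cutoff function, it shows that the convergence has multiplicity one away from the points where curvature concentrates. Compared with the square root of the distance to such a point, it shows that the limit has density at most one there. Concentration of curvature forces density greater than one, so there are no such points, and no singularity has to be removed.

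Inequalities of this kind are known, and we claim no novelty for Theorem \ref{gap} itself. The underlying computation goes back to Frankel \cite{F}. Bessa, Jorge and Pessoa \cite{BJP} use functions of the distance to a minimal surface of bounded curvature to prove half-space theorems. Closest to Theorem \ref{gap} is recent work of Colding and Minicozzi \cite{CM2}, who obtain $\Delta\sqrt d\le0$ in the viscosity sense for the distance between minimal surfaces in $\rr^3$ and deduce the Hoffman-Meeks half-space theorem. Our contribution is the use of the inequality in the two steps above.

We keep three ingredients of the earlier proofs: monotonicity, Ilmanen's local Gauss-Bonnet estimate and a blow-up argument. They are proved below in the form needed, so that only textbook facts are assumed.

Section \ref{prelim} fixes notation, and Section \ref{local} treats these three ingredients. Section \ref{distance} contains the proof of Theorem \ref{gap} and the density bound. Theorem \ref{main} is proved in Section \ref{compact}.

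\section{Preliminaries}\label{prelim}

Throughout, $M$ is a connected manifold as in Theorem \ref{main}. Barred symbols refer to $M$ and unbarred ones to a surface. We write $B_t(q)$ for the \emph{closed} ball in $M$ and $|E|$ for unweighted area. Integrals over surfaces are taken with respect to $d\sigma$. Constants $C$ depend only on $g$, $V$ and the geometry of $(\bar g,f)$ near the compact set under discussion.

Members of $S_{g,V}$ are nonempty, but they are not required to be connected, orientable or two-sided. The genus bound means that every compact connected subsurface has genus at most $g$. If such a subsurface has $b$ boundary curves, then $-\chi\le 2g+b$. The proof is unchanged if one instead adds the genus over components.

On a surface with $H=\operatorname{div}\nu$, an ambient function $u$ satisfies $\Delta u=\bD u-\bn^2u(\nu,\nu)-H\langle\bn u,\nu\rangle$. If the surface is $f$-minimal, this becomes
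\begin{equation}\label{restrict}
\Delta_fu=\bD_fu-\bn^2u(\nu,\nu).
\end{equation}

Let $K\subset M$ be compact, $q\in K$ and $r=\dist(q,\cdot)$. We have $\bn^2r^2=2\bar g+O(r^2)$, and $|H|\le|\bn f|$ on $f$-minimal surfaces. Hence there is $R=R_K\in(0,1)$, less than half the injectivity radius at each point of $K$, such that on every $f$-minimal surface
\begin{equation}\label{r2}
\Delta r^2\ge4-Cr\ge3,\qquad \Delta_fr^2\ge3\qquad\text{in }B_R(q).
\end{equation}
In particular,
\begin{equation}\label{sqrtr}
\Delta_f\sqrt r=\tfrac14r^{-3/2}\bigl(\Delta_fr^2-3|\nabla r|^2\bigr)\ge0\qquad\text{for }0<r\le R .
\end{equation}

We use the Arzel\`a-Ascoli theorem for surfaces in the following standard form (cf.\ \cite[\S3]{W1}).

\begin{prop}\label{AA}
Let $(\bar g_i,f_i)\to(\bar g_\infty,f_\infty)$ smoothly on compact subsets of a $3$-manifold $U$. Let $\Gamma_i$ be $f_i$-minimal for $\bar g_i$ and properly embedded in open sets exhausting $U$. Suppose that area and $|A|$ are uniformly bounded on each compact set. Then a subsequence converges smoothly, with finite multiplicity, to a properly embedded $f_\infty$-minimal surface $\Gamma\subset U$, possibly empty.
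\end{prop}

This means that the $\Gamma_i$ accumulate only on $\Gamma$, and that near each point of $\Gamma$ they consist, for large $i$, of $m\ge1$ disjoint graphs converging smoothly to $\Gamma$. We call these graphs \emph{sheets}. The multiplicity $m$ is constant on each component of $\Gamma$.

\begin{proof}
The curvature bound makes $\Gamma_i$ locally a union of graphs of a definite size, and the area bound limits their number. By Schauder estimates, a subsequence of each graph converges smoothly. Two limit graphs cannot cross, since the $\Gamma_i$ are embedded. Where they touch, they coincide by the strong maximum principle.
\end{proof}

\section{Properness, area growth and total curvature of $f$-minimal surfaces}\label{local}

In this section $K$, $q$, $r$ and $R$ are as in \eqref{r2}. We begin with the monotonicity formula. As in \cite{CMZ}, its intrinsic version gives properness.

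\begin{prop}\label{mono}
Every $\Sigma\in S_{g,V}$ is properly embedded, and $e^{Ct}t^{-2}|\Sigma\cap B_t(q)|$ is nondecreasing for $0<t\le R$. In particular,
\begin{equation}\label{area}
|\Sigma\cap B_t(q)|\le Ct^2\qquad(q\in K,\ 0<t<R).
\end{equation}
\end{prop}

\begin{proof}
Let $u\ge r$ be a $1$-Lipschitz function with compact sublevel sets, defined on $\Sigma$ or on one of its components. Put $a(t)=|\{u\le t\}|$. For $t<t+h\le R$, let $\eta$ be $1$ where $u\le t$, $0$ where $u\ge t+h$, and linear in $u$ in between. By \eqref{r2},
\[
(4-Ct)\,a(t)\le\int\eta\,\Delta r^2=-\int\langle\nabla\eta,\nabla r^2\rangle\le2(t+h)\frac{a(t+h)-a(t)}h .
\]
So $a'\ge(2/t-C)a$ almost everywhere. Since $a$ is nondecreasing, it follows that $e^{Ct}t^{-2}a(t)$ is nondecreasing.

By completeness, we may take $u$ to be the intrinsic distance from a point $q\in\Sigma\cap K$. Thus every intrinsic ball of radius $R$ centered in $K$ has area at least $\pi R^2e^{-CR}$. These balls lie in a fixed compact set, where $e^{-f}$ is bounded below, so a disjoint family of them is finite. Hence finitely many intrinsic balls of radius $2R$ cover $\Sigma\cap K$, and $\Sigma$ is proper. We may now take $u=r$.
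\end{proof}

The next statement is a crude form of Ilmanen's local Gauss-Bonnet estimate \cite{I}.

\begin{prop}\label{total}
Every $\Sigma\in S_{g,V}$ satisfies $\int_{\Sigma\cap B_{R/2}(q)}|A|^2\le C$.
\end{prop}

\begin{proof}
Let $t\in(R/2,R)$ be a regular value of $r|_\Sigma$ and put $\Sigma_t=\Sigma\cap B_t(q)$. Let $b$ be the number of its boundary curves and $\kappa$ their curvature vector in $M$. Every component of $\Sigma_t$ has boundary, because $\Delta r^2>0$. Hence $-\chi(\Sigma_t)\le(2g+1)b$. By Fenchel's theorem, each boundary curve has Euclidean total curvature at least $2\pi$ in normal coordinates at $q$. Therefore $b\le C\int_{\partial\Sigma_t}(1+|\kappa|)$.

The part of $\kappa$ normal to $\Sigma$ has length at most $|A|$. If $\tau$ is the unit tangent of $\partial\Sigma_t$, the part tangent to $\Sigma$ has length $|\nabla^2r(\tau,\tau)|/|\nabla r|\le(C+|A|)/|\nabla r|$. Since $H$ is bounded, the Gauss equation gives $|A|^2\le C-2K_\Sigma$, where $K_\Sigma$ is the Gauss curvature. By Gauss-Bonnet and \eqref{area},
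\[
\int_{\Sigma_t}|A|^2\le C-4\pi\chi(\Sigma_t)+2\int_{\partial\Sigma_t}|\kappa|
\le C+C\int_{\partial\Sigma_t}\frac{1+|A|}{|\nabla r|}.
\]
Multiply by $2(R-t)$ and integrate over $(R/2,R)$. With $\eta=\min\{R/2,(R-r)_+\}$, the coarea formula yields
\[
\int_\Sigma\eta^2|A|^2\le C+C\int_\Sigma\eta\,(1+|A|)\le C+\frac12\int_\Sigma\eta^2|A|^2 .\qedhere
\]
\end{proof}

Large curvature forces both a definite amount of total curvature and an excess of area. This is the blow-up argument behind the curvature estimate of \cite{CS} and White's easy version of Allard's theorem \cite{W1}.

\begin{prop}\label{blow}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $\Gamma_i\subset M$ be embedded $f$-minimal surfaces satisfying \eqref{area} uniformly. Let $x_i\in\Gamma_i$ converge in $M$, and let $s_i\to0$. Suppose that $\Gamma_i\cap B_{s_i}(x_i)$ is compact and $s_i|A|(x_i)\to\infty$. Then, along a subsequence, there are balls $B_{\lambda_i}(y_i)\subset B_{s_i}(x_i)$ and a number $\theta>\pi$ such that
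\[
\int_{\Gamma_i\cap B_{\lambda_i}(y_i)}|A|^2\ge\epsilon_0,\qquad|\Gamma_i\cap B_{\lambda_i}(y_i)|\ge\theta\lambda_i^2 .
\]
\end{prop}

\begin{proof}
Let $y_i$ maximize $(s_i-\dist(x_i,\cdot))|A|$ on $\Gamma_i\cap B_{s_i}(x_i)$. Put $\lambda_i=1/|A|(y_i)$ and $2\rho_i=s_i-\dist(x_i,y_i)$. Then $\rho_i/\lambda_i\to\infty$, and $|A|\le2/\lambda_i$ in $B_{\rho_i}(y_i)$. Dilate by $1/\lambda_i$ in normal coordinates at $y_i$. The metrics tend to the Euclidean metric and the weights tend to a constant. By Proposition \ref{AA}, a subsequence converges to a properly embedded minimal surface $T\subset\rr^3$ with $0\in T$, $|A|(0)=1$ and $|A|\le2$.

Interior estimates bound $|\nabla A|$ on $T$ by an absolute constant. Hence $\int_{T\cap B_1(0)}|A|^2\ge2\epsilon_0$ for an absolute $\epsilon_0>0$. The Euclidean monotonicity identity reads
\[
|T\cap B_1(0)|-\pi=\int_{T\cap B_1(0)}\frac{\langle x,\nu\rangle^2}{|x|^4}.
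\]
The right side is positive. Otherwise $T\cap B_1(0)$ would be a cone that is smooth at its vertex, and hence flat. Both assertions now follow from the smooth convergence.
\end{proof}

\section{Distance between sheets of $f$-minimal surfaces}\label{distance}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $\Lambda$ bound the absolute value of the sectional curvature within distance $1$ of $K$, and take $\epsilon_K=1/(4+\Lambda)$. Put $\ell=|\xi|$, $\alpha=1+|A_{\Gamma_0}|(y)$ and $\gamma(t)=\exp(t\xi/\ell)$. Along $\gamma$, the shape operators $W(t)$ of the surfaces parallel to $\Gamma_0$ satisfy
\[
W'=-W^2-\overline{\mathrm{Rm}}(\cdot,\gamma')\gamma',\qquad\|W(0)\|<\alpha .
\]
As long as $t\le\ell$ and $\|W\|\le2\alpha$, we have $\|W'\|\le(4+\Lambda)\alpha^2\le\alpha/\ell$. So $\|W\|<2\alpha\le1/(2\ell)$ on all of $[0,\ell]$. In particular there is no focal point, and $d$ is smooth near $x$. At $x$, the Hessian $\bn^2d$ annihilates $\bn d=\gamma'(\ell)$ and equals $W(\ell)$ on the orthogonal complement.

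The function $h=\operatorname{tr}W-(f\circ\gamma)'$ vanishes at $0$, because $\Gamma_0$ is $f$-minimal. It satisfies
\[
h'=-|W|^2-\Ric_f(\gamma',\gamma')\le-k .
\]
Thus $\bD_fd=h(\ell)\le-kd$ at $x$.

Now let $\nu$ be a unit normal of $\Gamma_1$ at $x$, and let $\nabla$ be the gradient on $\Gamma_1$. The part of $\nu$ orthogonal to $\bn d$ has squared length $1-\langle\nu,\bn d\rangle^2=|\nabla d|^2$. Hence $|\bn^2d(\nu,\nu)|\le|\nabla d|^2/(2d)$, and \eqref{restrict} gives
\[
\Delta_f\sqrt d=\frac1{2\sqrt d}\Bigl(\bD_fd-\bn^2d(\nu,\nu)-\frac{|\nabla d|^2}{2d}\Bigr)\le-\frac k2\sqrt d .\qedhere
\]
\end{proof}

Our first application says that two sheets cannot come together at a puncture.

\begin{prop}\label{density}
Let $U\subset M$ be an open neighborhood of $p$. Let $\Sigma$ be an $f$-minimal surface, properly embedded in $U\setminus\{p\}$, that satisfies \eqref{area} and $\int_\Sigma|A|^2<\infty$. Then
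\[
\liminf_{t\to0}\,t^{-2}|\Sigma\cap B_t(p)|\le\pi .
\]
\end{prop}

\begin{proof}
Let $r=\dist(p,\cdot)$. Choose $r_0>0$ such that $K=B_{2r_0}(p)$ lies in $U$ and \eqref{sqrtr} holds in $K\setminus\{p\}$. There is a constant $N$ with
\begin{equation}\label{decay}
r\,(1+|A|)\le N\qquad\text{on }\Sigma\cap K .
\end{equation}
Indeed, otherwise $r|A|\to\infty$ along a sequence $x_i\to p$. Proposition \ref{blow}, with $\Gamma_i=\Sigma$ and $s_i=r(x_i)/2$, would then give $\int_{\Sigma\cap B_t(p)}|A|^2\ge\epsilon_0$ for all $t>0$. This is impossible, since $|A|^2$ is integrable.

Call a nonzero normal vector $\xi$ at $y\in\Sigma$ a \emph{chord} if $x=\exp\xi$ lies in $\Sigma$. We call $y$ its foot and $x$ its tip. By the tubular neighborhood theorem, the chords with tips in a given compact subset of $\Sigma$ have lengths bounded away from zero. So we can fix $c>0$, with $c\le\min\{1/2,\epsilon_K/(2N)\}$, such that
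\begin{equation}\label{chord}
|\xi|\ge c\,r(x)
\end{equation}
for all chords with tip $x\in\partial B_{r_0}(p)$. We claim that \eqref{chord} holds for all chords with tip in $B_{r_0}(p)$.

On the set of these chords consider
\[
F(\xi)=\sqrt{c\,r(x)}-\sqrt{|\xi|},
\]
and suppose that $F$ takes a value $\delta>0$. Wherever $F\ge\delta$, we have $r(x)\ge\delta^2/c$ and $|\xi|<c\,r(x)$, and therefore $r(x)/2\le r(y)\le2r_0$. So tips and feet stay in a compact subset of $\Sigma$, and lengths stay away from zero. Hence $F$ attains a positive maximum at some chord $\xi$. By the choice of $c$, its tip satisfies $r(x)<r_0$. By \eqref{decay},
\[
|\xi|\,(1+|A|(y))\le c\,r(x)\,\frac{N}{r(y)}\le2cN\le\epsilon_K ,
\]
so Theorem \ref{gap} applies with $\Gamma_0=\Gamma_1=\Sigma$. Every $x'\in\Sigma$ near $x$ is the tip of a chord of length $d(x')$. Thus $\sqrt{cr}-\sqrt d$ has a local maximum on $\Sigma$ at $x$. But \eqref{sqrtr} and Theorem \ref{gap} give $\Delta_f(\sqrt{cr}-\sqrt d)>0$ at $x$. This contradiction proves the claim.

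Now dilate $\Sigma$ by factors $1/t_j\to\infty$ in normal coordinates at $p$. By \eqref{area}, \eqref{decay} and Proposition \ref{AA}, a subsequence converges to a surface $T$ properly embedded in $\rr^3\setminus\{0\}$. The multiplicity is one, since the shortest segment from a point of one sheet to a second sheet would give chords with $|\xi|/r(x)\to0$.

As $\int_{\Sigma\cap B_t(p)}|A|^2\to0$, the surface $T$ is totally geodesic. Its components are therefore disjoint planes, with the origin removed. At most one of these planes passes through the origin, and only finitely many meet the unit sphere. So $|T\cap B_\rho(0)|\le\pi\rho^2$ for some $\rho>0$. By \eqref{area}, no area concentrates at the origin. Hence $\limsup_j(\rho t_j)^{-2}|\Sigma\cap B_{\rho t_j}(p)|\le\pi$.
\end{proof}

\section{Smooth compactness of complete $f$-minimal surfaces}\label{compact}

Fix a point $o\in M$. We first check that the surfaces cannot escape to infinity. In \cite{CMZ} this is deduced from a distance estimate of Wei and Wylie \cite{WW}. The usual second variation of length gives it directly.

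\begin{prop}\label{meet}
There is a ball about $o$ that meets every $\Sigma\in S_{g,V}$.
\end{prop}

\begin{proof}
Since $\Sigma$ is proper, there is a shortest unit speed geodesic $\gamma:[0,L]\to M$ from $o$ to $\Sigma$. Assume $L\ge1$, and write $f(t)=f(\gamma(t))$. Let $E_1,E_2$ be parallel orthonormal fields normal to $\gamma$, and add the second variations of length for the fields $\min\{t,1\}E_j$, keeping the endpoint on $\Sigma$. As $\Sigma$ is $f$-minimal, the boundary terms add up to $-f'(L)$. Using $\Ric(\gamma',\gamma')\ge k-f''$ on $[1,L]$, we obtain
\[
0\le2-\int_0^1t^2\,\Ric(\gamma',\gamma')\,dt-\int_1^L\Ric(\gamma',\gamma')\,dt-f'(L)\le C-k(L-1)-f'(1).
\]
Both $C$ and $|f'(1)|$ are controlled by the geometry of $B_1(o)$, so $L$ is bounded.
\end{proof}

\begin{prop}\label{offS}
For every sequence $\Sigma_i$ in $S_{g,V}$ there are a subsequence and a locally finite set $\mathcal S\subset M$ such that the $\Sigma_i$ converge smoothly in $M\setminus\mathcal S$, with finite multiplicity, to an $f$-minimal surface $\Sigma$ properly embedded in $M\setminus\mathcal S$. The limit satisfies \eqref{area} and $\int_\Sigma e^{-f}\le V$, and $\int_{\Sigma\cap K}|A|^2<\infty$ for every compact $K\subset M$.
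\end{prop}

\begin{proof}
By Proposition \ref{total}, a subsequence of the measures $|A|^2d\sigma$ on $\Sigma_i$ converges weakly to a Radon measure $\omega$ on $M$. The set $\mathcal S=\{p:\omega(\{p\})\ge\epsilon_0\}$ is locally finite. Suppose that, along a subsequence, $x_i\in\Sigma_i$ tends to $p$ and $|A|(x_i)\to\infty$. Then Proposition \ref{blow} with $s_i=|A|(x_i)^{-1/2}$ shows that $p\in\mathcal S$. So Proposition \ref{AA} applies in $M\setminus\mathcal S$. The three bounds pass to the limit by lower semicontinuity.
\end{proof}

The next statement is our second application of Theorem \ref{gap}. The integration by parts in its proof is that of \cite{FCS}. The logarithmic cutoff is used as in \cite{CS,W2}, and the cutoff at infinity as in \cite{CMZ}.

\begin{prop}\label{one}
The convergence in Proposition \ref{offS} has multiplicity one.
\end{prop}

\begin{proof}
Suppose that a component $\Gamma$ of $\Sigma$ has multiplicity $m\ge2$. Let $\phi$ be a Lipschitz function with compact support in an open set $D\Subset\Gamma$. For large $i$, the sheets of $\Sigma_i$ over $D$ form an $m$-fold covering $D_i\to D$, possibly nontrivial. Let $\phi_i$ be the lift of $\phi$.

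For $x\in D_i$, let $d_1(x),\dots,d_{m-1}(x)$ be the distances from $x$ to the other local sheets, and put
\[
v_i=\sqrt{d_1}+\dots+\sqrt{d_{m-1}} .
\]
The sum does not depend on how the sheets are labeled, so it is defined on all of $D_i$. The sheets are disjoint and converge smoothly to the same limit. Hence, for large $i$, each $d_j$ is positive and uniformly small, and is locally a function $d$ as in Theorem \ref{gap}. So $v_i$ is smooth and positive, and $\Delta_fv_i\le-\frac k2v_i$. Multiplying by $\phi_i^2/v_i$ and integrating by parts, we find
\begin{align*}
\frac k2\int_{D_i}\phi_i^2e^{-f}
&\le\int_{D_i}\bigl(2\phi_i\langle\nabla\phi_i,\nabla\log v_i\rangle-\phi_i^2|\nabla\log v_i|^2\bigr)e^{-f}\\
&\le\int_{D_i}|\nabla\phi_i|^2e^{-f}.
\end{align*}
Letting $i\to\infty$ and dividing by $m$ gives
\begin{equation}\label{poincare}
\frac k2\int_\Gamma\phi^2e^{-f}\le\int_\Gamma|\nabla\phi|^2e^{-f}.
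\end{equation}

For large $L$, small $\delta>0$ and $p\in\mathcal S$, let
\[
\eta=\min\Bigl\{1,\Bigl(2-\frac{\dist(o,\cdot)}L\Bigr)_+\Bigr\},\qquad
\zeta_p=\min\Bigl\{1,\Bigl(2-\frac{\log\dist(p,\cdot)}{\log\delta}\Bigr)_+\Bigr\}.
\]
The function $\zeta_p$ vanishes on $B_{\delta^2}(p)$ and equals $1$ outside $B_\delta(p)$. Applying \eqref{area} on dyadic annuli gives $\int_\Gamma|\nabla\zeta_p|^2\le C/|\log\delta|$. Let $\phi$ be the product of $\eta$ with the finitely many $\zeta_p$ for which $p\in\mathcal S\cap B_{2L}(o)$. It has compact support in $\Gamma$. As $\delta\to0$, inequality \eqref{poincare} yields
\[
\frac k2\int_{\Gamma\cap B_L(o)}e^{-f}\le\int_\Gamma|\nabla\eta|^2e^{-f}\le\frac V{L^2}.
\]
This is false for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Sigma_i$, $\mathcal S$ and $\Sigma$ as in Proposition \ref{offS}. We claim that the curvatures of the $\Sigma_i$ are uniformly bounded on each compact subset of $M$.

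If not, then along a subsequence there are $x_i\in\Sigma_i$ with $x_i\to p\in\mathcal S$ and $|A|(x_i)\to\infty$. Proposition \ref{blow}, with $s_i=|A|(x_i)^{-1/2}$, provides $y_i\to p$, $\lambda_i\to0$ and $\theta>\pi$ such that $|\Sigma_i\cap B_{\lambda_i}(y_i)|\ge\theta\lambda_i^2$. By Proposition \ref{mono}, for each small $t>0$ and all large $i$,
\[
|\Sigma_i\cap B_t(y_i)|\ge\theta e^{-Ct}t^2 .
\]
Away from $\mathcal S$ the convergence has multiplicity one, by Proposition \ref{one}. By \eqref{area}, no area concentrates at $p$. Hence $|\Sigma\cap B_t(p)|\ge\theta e^{-Ct}t^2$ for all small $t$. This contradicts Proposition \ref{density}, applied in a small neighborhood of $p$, and proves the claim.

Proposition \ref{AA} now applies on all of $M$. A subsequence converges smoothly to a properly embedded $f$-minimal surface $\Sigma'\subset M$ without boundary, and $\Sigma'\setminus\mathcal S=\Sigma$. The multiplicity is locally constant and equals one off $\mathcal S$, so it is one everywhere.

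The surface $\Sigma'$ is complete because it is proper, and it is nonempty by Proposition \ref{meet}. Its weighted area is that of $\Sigma$, hence at most $V$. Each compact subsurface of $\Sigma'$ is diffeomorphic to a subsurface of $\Sigma_i$ for large $i$, so the genus of $\Sigma'$ is at most $g$. Thus $\Sigma'\in S_{g,V}$.
\end{proof}

\begin{remark}
Theorem \ref{shrinkers} is the case $M=\rr^3$, $f=|x|^2/4$. Summing the area bound $VR^2$ over annuli bounds the weighted area, and the bound $VR^2$ is preserved under smooth convergence.
\end{remark}

\begin{remark}
The genus bound is used for convergence only through Proposition \ref{total}. The same proof therefore gives smooth subsequential convergence when the genus bound is replaced by uniform bounds for $\int|A|^2$ on compact sets.
\end{remark}

\end{document}
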